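\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[The Lefschetz action via tangent lines]{The Lefschetz action on the Chow ring of the Fano variety of lines via tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kretschmer's theorem that the Lefschetz triple of the Pl\"ucker class lifts to the ring of Chow correspondences of the Fano variety of lines $F$ of any smooth cubic fourfold. Two applications of the self-intersection formula replace the determination of the tautological ring of $F\times F$. We also give a direct proof of Kretschmer's comparison between the eigenspaces of the lifted grading operator and the Fourier decomposition of Shen and Vial.
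\end{abstract}

\maketitle

\section{Introduction and results}

The aim of this note is to show that the $\mathfrak{sl}_2$-action found by Kretschmer \cite{K} on the Chow ring of the Fano variety of lines $F$ of a cubic fourfold $Y$ follows from elementary intersection theory. The proof in \cite{K} rests on a theorem of Fu, Laterveer, Vial and Shen \cite{FLSV} about all tautological classes on $F\times F$. We need only two relations. One comes from the embedding of $Y$ in $\mathbb{P}^5$, and the other from the embedding of the universal line in the variety of tangent lines to $Y$.

\subsection{Conventions.}
Varieties are complex, and Chow groups and cohomology have rational coefficients. For a class $Z$ on $X$, we write $Z_1,Z_2$ for its two pullbacks to $X\times X$. Chern classes always carry an argument, as in $c_2(N)$. The degree $\int Z$ is zero unless $Z$ has top codimension. Juxtaposition is the intersection product, and brackets are commutators for the composition $\circ$ of correspondences. Correspondences act from the first factor to the second. Thus, with $\Delta$ the diagonal,
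\[
\Delta_*(a)\circ\Gamma=a_2\Gamma,\qquad \Gamma\circ\Delta_*(a)=a_1\Gamma .
\]

\subsection{The Lefschetz action.}
Let $X$ be a hyperk\"ahler variety of $K3^{[2]}$-type, $\fB\in H^4(X\times X)$ its Beauville--Bogomolov class and $\fb=\Delta^*\fB$. Given lifts $L\in\CH^2(X\times X)$ of $\fB$ and $l\in\CH^2(X)$ of $\fb$, and a divisor class $a$ with $(a,a)\ne0$, Kretschmer defines
\[
F_a:=\frac{1}{(a,a)}\Big(\frac{4}{25}(l_1a_1+l_2a_2)+2(a_1+a_2)L\Big),\qquad
H:=\frac{4}{575}(l_2^2-l_1^2)+\frac{2}{25}(l_2-l_1)L .
\]
Here $25=r+2$ and $575=r(r+2)$ for $r=b_2(X)=23$.

\begin{prop}[{\cite[Proposition 1.1]{K}}]\label{cohom}
In cohomology, $(\Delta_*(a),F_a,H)$ is the Lefschetz triple $(e_a,f_a,h)$.
\end{prop}

The main theorem lifts the commutation relations to rational equivalence.

\begin{thm}[{\cite[Theorem 1.3]{K}}]\label{main}
Let $Y$ be any smooth cubic fourfold, $F$ its Fano variety of lines and $g$ the Pl\"ucker class. Take for $L$ and $l$ Markman's lifts, or any lifts that are universally defined in the sense of Definition~\ref{univ}. Then
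\[
[\Delta_*(g),F_g]=H,\qquad [H,\Delta_*(g)]=2\Delta_*(g),\qquad [H,F_g]=-2F_g
\]
in $\CH^*(F\times F)$. Hence $e\mapsto\Delta_*(g)$, $f\mapsto F_g$, $h\mapsto H$ defines a Lie algebra homomorphism $\mathfrak{sl}_2(\Q)\to\CH^*(F\times F)$ which lifts $(e_g,f_g,h)$.
\end{thm}

The closest earlier argument, and the only one we know, is that of \cite{K}. It quotes \cite[Propositions 6.3 and 6.4]{FLSV}: all universally defined classes on $F\times F$ are tautological, and the tautological ring injects into cohomology. The second statement is proved through a complete presentation of that ring. This uses Voisin's quadratic identity for the incidence correspondence $I$ \cite{V}, relations from \cite{SV}, and a further relation \cite[Theorem A.1]{FLSV}, which is first established for a general cubic by studying the incidence variety away from the diagonal.

We use none of these results, and the class $I^2$ does not occur. Instead we compute modulo the classes restricted from the product of the Grassmannians. There the two embeddings above give
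\[
c_1I\equiv0,\qquad (g_1^3+g_1^2g_2+g_1g_2^2+g_2^3)I\equiv-6\Delta_*(g),
\]
where $c$ is the second Chern class of the tautological bundle, and the three commutators follow in a few lines. Both congruences were known, the second being a form of \cite[Theorem A.1]{FLSV}. Our contribution is the direct derivation of the second, for every smooth cubic at once, and the observation that the two suffice. The proof ends with Subsection~\ref{fano}. We do not address the conjectural extension to the whole N\'eron--Severi Lie algebra \cite[Conjecture 1.2]{K}.

\subsection{The eigenspaces of $H$.}
For completeness we also reprove the other two theorems of \cite{K}, which are not needed for Theorem~\ref{main}. Let $X$ be of $K3^{[2]}$-type, $L$ a lift of $\fB$ and $l=\Delta^*L$. The hypotheses are taken from the following relations of Shen and Vial \cite{SV}:
\begin{align}
L_*(l^2)&=0,\label{sv1}\\
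L_*(l\,L_*\sigma)&=25\,L_*\sigma\quad\text{for all }\sigma\in\CH^4(X),\label{sv2}\\
L^2&=2\Delta-\tfrac{2}{25}(l_1+l_2)L-\tfrac{1}{575}(2l_1^2-23\,l_1l_2+2l_2^2),\label{sv3}\\
(L^2)_*(l\,(L^2)_*\tau)&=0\quad\text{for all }\tau\in\CH^2(X).\label{sv4}
\end{align}
Write $\CH^i=\CH^i(X)$, and let $\CH^i_s\subseteq\CH^i$ be the eigenspace of $H_*$ for the eigenvalue $2i-4-s$.

\begin{thm}[{cf.\ \cite[Theorem 1.4]{K}}]\label{eigen}
Assume \eqref{sv1} and \eqref{sv2}. Then
\[
\CH^i=\CH^i_0\ \ (i=0,1),\qquad \CH^i=\CH^i_0\oplus\CH^i_2\ \ (i=2,3),\qquad \CH^4=\CH^4_0\oplus\CH^4_2\oplus\CH^4_4 .
\]
The summands with $s>0$ are homologically trivial, and $\CH^i_0$ injects into cohomology for $i\neq2$. Multiplication by $l$ is an isomorphism $\CH^1\to\CH^3_0$, and
\[
\CH^3_2=\CH^3_{\rm hom},\qquad \CH^4_0=\Q\,l^2,\qquad \CH^4_2=l\,L_*(\CH^4),\qquad L_*(\CH^4_4)=0 .
\]
\end{thm}

\subsection{Comparison with the Fourier decomposition.}
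The groups on the right below are the pieces of the Fourier decomposition of \cite[Theorem 2]{SV}. We do not assume that they decompose $\CH^*$; this comes out of the proof.

\begin{thm}[{\cite[Theorem 1.7]{K}}]\label{fourier}
Assume \eqref{sv1}--\eqref{sv4}. Then for all $i$ and $s$,
\[
\CH^i_s=\{Z\in\CH^i:(e^L)_*Z\in\CH^{4-i+s}\}.
\]
\end{thm}

\section{Preliminaries}

\subsection{Lefschetz triples and the Beauville--Bogomolov class.}
Let $X$ be of $K3^{[2]}$-type. It has no odd cohomology, so on $X$ and on $X\times X$ the cycle class map is injective in codimension at most $1$. The operator $e_a$ is cup product with $a$, and $h$ is multiplication by $k-4$ on $H^k(X)$. There is at most one operator $f_a$ of degree $-2$ with $[e_a,f_a]=h$. The relations $[h,e_a]=2e_a$ and $[h,f_a]=-2f_a$ hold for degree reasons.

The Beauville--Bogomolov form on $H^2(X)$ is non-degenerate of rank $23$ and satisfies the Fujiki relation
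\[
\int xyzw=(x,y)(z,w)+(x,z)(y,w)+(y,z)(x,w).
\]
By definition $\fB=\sum_i\varepsilon_i\otimes\varepsilon_i$ for an orthonormal basis $(\varepsilon_i)$ of $H^2(X,\mathbb{C})$, so $\fb=\sum_i\varepsilon_i^2$. The operator $\fB_*$ maps $H^6$ to $H^2$ and vanishes in all other degrees. For $x,y,z\in H^2(X)$, the Fujiki relation gives
\begin{equation}\label{fujiki}
\begin{gathered}
\fB_*(xyz)=(x,y)z+(x,z)y+(y,z)x,\\
\fB_*(\fb x)=25x,\qquad \int\fb xy=25(x,y),\qquad \int\fb^2=575 .
\end{gathered}
\end{equation}

\subsection{The Fano variety of lines.}
Let $V=\mathbb{C}^6$, and let $Y\subset\mathbb{P}(V)$ be a smooth cubic with equation $\varphi$ and hyperplane class $\eta$. Projective bundles parametrize lines. Let $\cE$ be the tautological subbundle on $G=\mathrm{Gr}(2,V)$. The Fano variety $F\subset G$ is the zero scheme of the section of $\Sym^3\cE^\vee$ given by $\varphi$. Put $g=c_1(\cE^\vee|_F)$ and $c=c_2(\cE^\vee|_F)$. By \cite{BD}, $F$ is smooth of $K3^{[2]}$-type and $(g,g)=6$.

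Let $P=\mathbb{P}(\cE|_F)$ be the universal line, with projections $p\colon P\to F$ and $q\colon P\to Y$. We suppress $p^*$ and $q^*$ from the notation. On $P$ the bundle $\cE^\vee$ has Chern roots $\eta$ and $g-\eta$, so
\begin{equation}\label{P}
c=g\eta-\eta^2,\qquad p_*(1)=0,\qquad p_*(\eta)=1,\qquad p_*(\eta^2)=g .
\end{equation}
We define the incidence correspondence by $I:=(p\times p)_*(q\times q)^*\Delta_Y\in\CH^2(F\times F)$.

\begin{defn}
Let $R\subseteq\CH^*(F)$ be the graded subalgebra generated by $g,c$, and let $D\subseteq\CH^*(F\times F)$ be the subalgebra generated by $g_1,g_2,c_1,c_2$. We write $\Gamma\equiv\Gamma'$ if $\Gamma-\Gamma'\in D$.
\end{defn}

Thus $R$ and $D$ are the images of $\CH^*(G)$ and $\CH^*(G\times G)$. By \eqref{P} and induction, $p_*(\eta^k)\in R$ for all $k$.

\subsection{Markman's lift.}
Let $U\subset\Sym^3V^\vee$ be the open set of equations of smooth cubics and $\cF\to U$ the family of their Fano varieties.

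\begin{defn}\label{univ}
A cycle class on $F$, respectively $F\times F$, is \emph{universally defined} if it is the restriction of a class on $\cF$, respectively $\cF\times_U\cF$.
\end{defn}

The classes $g$, $c$ and $I$ are universally defined, because their constructions work over $U$. Hence so are the explicit lifts of Shen and Vial \cite{SV}, with which \cite{K} computes:
\begin{equation}\label{explicit}
L=\tfrac13\big(g_1^2+\tfrac32g_1g_2+g_2^2-c_1-c_2\big)-I,\qquad l=\Delta^*L .
\end{equation}

Markman's lifts are built from his twisted sheaf $M$ on $F\times F$ \cite{M1}. They are obtained from $c_2(\mathcal{E}nd(M))$ and the Chern classes of $F$ by products, pullbacks and pushforwards along the projections \cite[Theorem 9.15]{SV}. The algebra $\mathcal{E}nd(M)$ is canonical and is defined in the universal family, by \cite[Corollary 1.6]{M2} and \cite{MMV}, so these lifts are universally defined too. We take this property of Markman's construction as given, as does \cite[Remark 2.8]{K}, and we use nothing else about $M$.

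\section{Proofs of the main results}

\subsection{Hyperk\"ahler fourfolds.}
We begin with the statement in cohomology.

\begin{proof}[Proof of Proposition~\ref{cohom}]
By \eqref{fujiki}, the classes $\fb_1^2/575$ and $\fb_1\fB/25$ are the K\"unneth projectors onto $H^0$ and $H^2$. Their transposes are the projectors onto $H^8$ and $H^6$. Hence $H$ lifts $h$.

Since $F_a$ has degree $-2$, it remains to show that $[\Delta_*(a),F_a]=(a_2-a_1)F_a$ also lifts $h$. Both cohomology classes change sign under transposition, so it suffices to compare them on $H^0$, $H^2$ and $H^4$. By \eqref{fujiki}, the class $(a,a)(a_2-a_1)F_a$ acts on $1$, on $x\in H^2$ and on $\beta\in H^4$ by
\begin{align*}
1&\mapsto-4(a,a),\\
x&\mapsto4(a,x)a-2\fB_*(a^2x)=-2(a,a)x,\\
\beta&\mapsto2a\,\fB_*(a\beta)-2a\,\fB_*(a\beta)=0.\qedhere
\end{align*}
\end{proof}

\subsection{The Fano variety of lines.}\label{fano}
The first lemma allows us to work modulo $D$. The relations in its proof are due to Voisin \cite[Section 3]{V}.

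\begin{lem}\label{small}
We have $5g^3=12gc$ and $4c^2=g^4$, and the cycle class map is injective on $R$ and on $D$.
\end{lem}

\begin{proof}
In $K$-theory, $T_F=6\cE^\vee-\cE\otimes\cE^\vee-\Sym^3\cE^\vee$. The symplectic bundle $T_F$ and the bundle $\cE\otimes\cE^\vee$ are self-dual, so their $\mathrm{ch}_3$ vanishes. With $u,v$ the Chern roots of $\cE^\vee$, this gives
\[
0=6(u^3+v^3)-(3u)^3-(2u+v)^3-(u+2v)^3-(3v)^3=-30g^3+72gc .
\]
Since $\dim Y=4$, \eqref{P} gives $0=p_*(\eta^5)=g^4-3g^2c+c^2$. Therefore $g^2c=\frac5{12}g^4$ and $c^2=\frac14g^4$, and $R$ is spanned by $1,g,g^2,c,g^3,g^4$. These classes are independent in cohomology: $g$ is ample, and the intersection matrix of $g^2,c$ is invertible because $\frac14\neq(\frac5{12})^2$. By the K\"unneth formula, $R\otimes R$ injects into $H^*(F\times F)$. As it surjects onto $D$, the claim follows.
\end{proof}

The next lemma contains all the geometry. Its first part is standard, see \cite[Appendix A]{SV} and \cite[Appendix A]{FLSV}. The description of lines by their order of contact, used in the second part, is classical \cite[Chapter 11]{EH}.

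\begin{lem}\label{key}
We have $c_1I\equiv c_2I\equiv0$ and
\begin{equation}\label{cubic}
(g_1^3+g_1^2g_2+g_1g_2^2+g_2^3)\,I\equiv-6\Delta_*(g).
\end{equation}
\end{lem}

\begin{proof}
Let $j\colon Z\to W$ be a closed embedding of smooth varieties with normal bundle $N$. We use the self-intersection formula in the form
\begin{equation}\label{self}
(j\times j)^*\Delta_W=\Delta_{Z*}(c_{\rm top}(N)),
\end{equation}
which is a case of the excess intersection formula \cite[Theorem 6.3]{F}.

\emph{The embedding $Y\subset\mathbb{P}^5$.} Here \eqref{self} reads $3\Delta_{Y*}(\eta)=\sum_{a+b=5}\eta_1^a\eta_2^b$. So $\Delta_{Y*}(\eta^m)$ is a polynomial in $\eta_1,\eta_2$ for $m\ge1$. Since $p_*(\eta^k)\in R$, we get
\begin{equation}\label{Im}
I^{(m)}:=(p\times p)_*(q\times q)^*\Delta_{Y*}(\eta^m)\equiv0\qquad(m\geq1).
\end{equation}
By \eqref{P} and the projection formula, $c_iI=g_iI^{(1)}-I^{(2)}\equiv0$ for $i=1,2$.

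\emph{The embedding of $P$ in the variety of tangent lines.} As $Y$ is smooth,
\[
K:=\ker\big(d\varphi\colon (V\otimes\cO_Y)/\cO_Y(-1)\longrightarrow\cO_Y(2)\big)
\]
is a vector bundle of rank $4$, and $c_k(K)\in\Q\,\eta^k$. The sevenfold $T=\mathbb{P}(K)$, with projection $\rho\colon T\to Y$, parametrizes the pairs $(y,\ell)$ where $\ell\subset\mathbb{P}^5$ is a line tangent to $Y$ at $y$. Its tautological line bundle is $\cM=\cE/\cO_Y(-1)$, and we put $\xi=c_1(\cM^\vee)$.

The cubic form $\varphi|_\ell$ vanishes doubly at $y$. It therefore defines a section of the rank $2$ subbundle
\[
N:=(\cM^\vee)^{\otimes2}\otimes\cE^\vee\subset\Sym^3\cE^\vee
\]
on $T$, whose zero scheme is $P$. As $P$ is smooth of codimension $2$, its normal bundle is $N|_P$. On $P$ we have $\xi=g-\eta$, so \eqref{P} gives
\[
c_2(N|_P)=3\xi(2\xi+\eta)=6g^2-9g\eta+3\eta^2,\qquad p_*c_2(N|_P)=-6g .
\]

Inside $T\times_YT$, the diagonal of $T$ is the zero scheme of the natural map $\cM_1\to K/\cM_2$, and it has the expected codimension $3$. Expanding $c_3(\cM_1^\vee\otimes K/\cM_2)$ gives the usual formula for the diagonal of a projective bundle:
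\[
\Delta_T=\sum_{a+b+k=3}\xi_1^a\xi_2^b\,(\rho\times\rho)^*\Delta_{Y*}(c_k(K))\quad\text{in }\CH^*(T\times T).
\]
Restrict this to $P\times P$. By \eqref{self},
\[
\Delta_{P*}(c_2(N|_P))=\sum_{a+b+k=3}(g_1-\eta_1)^a(g_2-\eta_2)^b\,(q\times q)^*\Delta_{Y*}(c_k(K)).
\]
Now push forward to $F\times F$. The left side becomes $-6\Delta_*(g)$. On the right, each term involving $\eta$ becomes a polynomial in $g_1,g_2$ times some $I^{(m)}$ with $m\ge1$, and so lies in $D$ by \eqref{Im}. The remaining terms give $\sum_{a+b=3}g_1^ag_2^b\,I$.
\end{proof}

Next we pass from $I$ to $L$. The dimension count below is the codimension $2$ case of the stratification argument of \cite{FLSV}. It is not needed for the explicit lift \eqref{explicit}, where $L\equiv-I$ by definition.

\begin{lem}\label{compare}
If $L$ and $l$ are universally defined lifts of $\fB$ and $\fb$, then $L\equiv-I$ and $l\in\frac{25}{6}g^2+\Q\,c$.
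\end{lem}

\begin{proof}
The variety $\cF$ is open in a vector bundle over $G$, so $l=\alpha g^2+\beta c$ with $\alpha,\beta\in\Q$.

There are three $\mathrm{GL}(V)$-orbits in $G\times G$: pairs of lines that are disjoint, that meet in one point, and that coincide. They have dimensions $16$, $13$, $8$, and containing such a pair imposes $8$, $7$, $4$ linear conditions on the $56$-dimensional space of cubic forms. The preimages of the orbits in $\cF\times_U\cF$ are thus open in vector bundles over them, and are irreducible of dimensions $64$, $62$, $60$. By the localization sequence, $\CH^2(\cF\times_U\cF)$ is spanned by pullbacks from $G\times G$ and one further class. Hence $I$ and $L$ are linearly dependent modulo $D$.

To find the coefficients, choose $0\neq x\in H^2(F)$ with $(g,x)=0$. Every element of $D$ acts as zero on $x$, because $R^3=\Q\,g^3$ and $\int g^3x=0$. On the other hand, $\fB_*(g^2x)=6x$ by \eqref{fujiki}. So $gx\ne0$ and $L\notin D$, and we can write $I\equiv\lambda L$. Applying \eqref{cubic} to $x$ gives $6\lambda\,gx=-6\,gx$, that is, $\lambda=-1$. Lemma~\ref{key} now gives $l_1L\equiv\alpha g_1^2L$. Applying this to $x$ yields $25=6\alpha$.
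\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The three relations hold in cohomology by Proposition~\ref{cohom}. By Lemma~\ref{small}, it is enough to prove them modulo $D$. The three lemmas give
\begin{gather}
c_iL\equiv g_i^3L\equiv0\quad(i=1,2),\qquad 6\Delta_*(g)\equiv(g_1^2g_2+g_1g_2^2)L,\label{rel}\\
3F_g\equiv(g_1+g_2)L,\qquad 3H\equiv(g_2^2-g_1^2)L.\notag
\end{gather}
The first two relations follow at once:
\begin{align*}
[\Delta_*(g),F_g]&=(g_2-g_1)F_g\equiv\tfrac13(g_2^2-g_1^2)L\equiv H,\\
[H,\Delta_*(g)]&=(g_1-g_2)H\equiv\tfrac13(g_1^2g_2+g_1g_2^2-g_1^3-g_2^3)L\equiv2\Delta_*(g).
\end{align*}

For the third we need to compose congruences. We have $L_*R\subseteq R$. Indeed, $L_*$ maps $R^{\le2}$ to $\CH^0(F)$, while $R^{\geq3}\subseteq cR$ and $c_1L\in D$. The same holds for the transpose of $L$. Hence $D$ is a two-sided ideal of the algebra generated under composition by $D$, $\Delta_*(g)$ and $L$.

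Put $C_k:=L\circ\Delta_*(g^k)\circ L\in\CH^k(F\times F)$. The classes $C_0$ and $C_1$ vanish in cohomology for degree reasons, so they are zero. Also $C_3\equiv0$ by \eqref{rel}. Composing the last congruence of \eqref{rel} with $L$ on either side gives
\[
6g_1L\equiv g_1C_2,\qquad 6g_2L\equiv g_2C_2 .
\]
Therefore
\begin{align*}
9\,H\circ F_g&\equiv g_1g_2^2C_0+g_2^2C_1-g_1C_2-C_3\equiv-6g_1L,\\
9\,F_g\circ H&\equiv-g_1^2g_2C_0-g_1^2C_1+g_2C_2+C_3\equiv6g_2L .
\end{align*}
Subtracting, we obtain $[H,F_g]\equiv-\frac23(g_1+g_2)L\equiv-2F_g$.
\end{proof}

\begin{rmk}
By Lemmas~\ref{small} and~\ref{compare}, universally defined lifts of $\fB$ and $\fb$ are unique. So the identification of Markman's lifts with \eqref{explicit}, for which \cite[Remark 2.8]{K} quotes \cite[Theorem 1.10]{FLSV}, does not require that theorem either.
\end{rmk}

\subsection{The two decompositions.}
Let $X$ again be any variety of $K3^{[2]}$-type, with $L$ a lift of $\fB$ and $l=\Delta^*L$. Both proofs use the following operators on $\CH^*$, which go back to \cite{SV}:
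\[
\pi_0Z=\frac{\int l^2Z}{575}\,[X],\qquad \pi_2Z=\frac{L_*(lZ)}{25},\qquad \pi_6Z=\frac{l\,L_*Z}{25},\qquad \pi_8Z=\frac{\int Z}{575}\,l^2,
\]
and $\pi_4=\mathrm{id}-\pi_0-\pi_2-\pi_6-\pi_8$. They preserve codimension, they lift the K\"unneth projectors by \eqref{fujiki}, and $H_*=\sum_k(k-4)\pi_k$.

\begin{proof}[Proof of Theorem~\ref{eigen}]
Classes of codimension at most $1$ are determined by cohomology. So $L_*$ vanishes on $\CH^{\le2}$, and $L_*(la)=25a$ for $a\in\CH^1$. With \eqref{sv2}, this gives $L_*\pi_6=L_*$ on all of $\CH^*$. It follows that $\pi_2$ and $\pi_6$ are idempotent, as $\pi_0$ and $\pi_8$ clearly are.

Among these four operators, only $\pi_0$ can be non-zero on $\CH^0$, only $\pi_2$ on $\CH^1$ and $\CH^2$, only $\pi_6$ on $\CH^3$, and only $\pi_6,\pi_8$ on $\CH^4$. Moreover, $\pi_6\pi_8=0$ by \eqref{sv1} and $\pi_8\pi_6=0$ by cohomology. Hence the five $\pi_k$ are orthogonal idempotents, and
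\[
\CH^i_s=\pi_{2i-s}\CH^i .
\]
As $\pi_4=0$ on $\CH^{\le1}$, this is the stated decomposition. The summands with $s\ne0$ are homologically trivial because $\pi_k$ lifts the projector onto $H^k$.

The formulas for $\pi_6$ and $\pi_8$ give $\CH^3_0=l\,\CH^1$, $\CH^4_2=l\,L_*(\CH^4)$ and $\CH^4_0=\Q\,l^2$. By \eqref{fujiki}, multiplication by $\fb$ is injective on $H^2$ and $\fb^2\neq0$. This gives the injectivity statements, and hence $\CH^3_2=\CH^3_{\rm hom}$. Finally, $L_*\pi_4=L_*\pi_6\pi_4=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourier}]
For $Z\in\CH^i$, the class $(L^k)_*Z$ has codimension $i+2k-4$. So $(e^L)_*Z\in\CH^{4-i+s}$ if and only if $(L^k)_*Z=0$ whenever $8-2k\neq2i-s$. It therefore suffices to prove
\[
\ker\,(L^k)_*=\ker\pi_{8-2k}\qquad(0\le k\le4).
\]
This is clear for $k=0$, and for $k=1$ it follows from $L_*\pi_6=L_*$. For $k=4$, both operators vanish on $\CH^{>0}$ and neither kills $[X]$. Indeed, by the Fujiki relation $\int L^4=\sum(\int\varepsilon_a\varepsilon_b\varepsilon_c\varepsilon_d)^2$ is a sum of squares of integers that are not all zero.

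For $k=2$, relation \eqref{sv3} says
\begin{equation}\label{L2}
(L^2)_*Z=2\pi_4Z+\tfrac1{25}\big(\textstyle\int lZ\big)\,l .
\end{equation}
By cohomology $\int l\,\pi_4Z=\int lZ$, and so $\int l\,(L^2)_*Z=25\int lZ$. The last term of \eqref{L2} thus vanishes on both kernels, and they agree.

For $k=3$, both operators vanish on $\CH^{\ge3}$, so let $Z\in\CH^{\le2}$. Then $L_*Z=0$, and $L_*(l^2Z)=0$ by \eqref{sv1}. Multiplying \eqref{sv3} by $L$ therefore gives
\begin{equation}\label{L3}
(L^3)_*Z=2lZ+l\,\pi_2Z-\tfrac2{25}\big((L^2)_*(lZ)+l\,(L^2)_*Z\big).
\end{equation}
If $Z=\pi_2Z$, then $lZ=\pi_6(lZ)$, so the bracket vanishes by the case $k=2$. Thus $(L^3)_*Z=3lZ$, which is zero only if $Z=\frac1{25}L_*(lZ)$ is zero.

It remains to show that $(L^3)_*$ kills $[X]$ and $\CH^2_0$. For $[X]$ this follows from \eqref{L3}, since $(L^2)_*[X]=0$ and $(L^2)_*l=25l$ by \eqref{L2} and \eqref{sv1}. Let $Z\in\CH^2_0$ and $d=\int lZ$. By \eqref{L2},
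\[
l\,(L^2)_*Z=2lZ+\tfrac d{25}l^2 .
\]
By \eqref{sv4} and the case $k=2$, this class is killed by $\pi_4$. So is $l^2$, and hence $\pi_4(lZ)=0$. Also $\pi_6(lZ)=l\,\pi_2Z=0$. Therefore $lZ=\pi_8(lZ)=\frac d{575}l^2$, so that $(L^2)_*(lZ)=0$ and $l\,(L^2)_*Z=25\,lZ$. Now \eqref{L3} gives $(L^3)_*Z=0$.
\end{proof}

\end{document}
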